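\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\veps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}

\title{HV geometry without flow maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two theorems of Han, Slep\v{c}ev, and Yang on the HV geometry of signals: any two $L^2$ signals are joined by a path of least action, and convergence in the HV distance is convergence in $L^2$. The proof rests on a one-line identity, which says that a first-order low-pass filter turns a weak path into a strong path with the same velocity and nearly the same source. The resulting energy estimate replaces all use of flows of diffeomorphisms. Completeness of the metric and stability of geodesics follow from the same lemmas.
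\end{abstract}

\maketitle

\section{Introduction}

In \cite{HSY}, Han, Slep\v{c}ev, and Yang studied a distance between signals on $[0,1]$ which charges both for sliding a signal sideways and for changing its values. A signal $f_0$ is deformed into $f_1$ by a velocity $v$ and a source $z$ according to
\begin{equation}\label{eq:path}
f_t+vf_x=z,\qquad v|_{x=0}=v|_{x=1}=0,\qquad f|_{t=0}=f_0,\quad f|_{t=1}=f_1 .
\end{equation}
Fix $\kappa>0$, $\lambda\ge0$, and $\veps>0$. The speed, length, and action of such a path are
\[
\ell(t)=\Big(\frac12\int_0^1\kappa v^2+\lambda v_x^2+\veps v_{xx}^2+z^2\dd x\Big)^{1/2},\qquad
L=\int_0^1\ell\dd t,\qquad A=\int_0^1\ell^2\dd t .
\]
The distance $d_{HV}(f_0,f_1)$ is the infimum of the length.

The main results on this geometry are that the action attains its minimum for all $f_0,f_1\in L^2(0,1)$ \cite[Theorem 2.6]{HSY}, and that $d_{HV}$ is a complete metric inducing the $L^2$ topology \cite[Proposition 2.14 and Theorem 2.16]{HSY}. We reprove them as Theorems \ref{th:exist} and \ref{th:metric}, for the same class of weak paths and the same range of parameters.

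Both theorems follow quickly from an $L^2$ energy estimate for \eqref{eq:path}. For smooth $f$ that estimate is an integration by parts. The difficulty is that an admissible $f$ is only square integrable. We remove it by passing to the filtered signal $u$, defined by $u+hu_x=f$ with $h>0$, which satisfies
\begin{equation}\label{eq:key}
(1+h\partial_x)(u_t+vu_x)=z+v_x(f-u).
\end{equation}
Since $u$ is $H^1$ in space, we may integrate by parts, and the extra source $v_x(f-u)$ disappears as $h\to0$. Applied to $f$, the energy estimate gives compactness. Applied to $f-g$, with $g$ a fixed $H^1$ signal, it identifies the topology. Beyond basic facts on Sobolev spaces and weak convergence, we use only Gronwall's inequality and the Arzel\`a--Ascoli theorem.

\subsection{Literature review.}
The HV geometry is a one-dimensional case of the metamorphosis model of Miller and Younes \cite{MY}. It has recently been applied to waveform inversion \cite{NY}. Existence of minimizing paths goes back to Trouv\'e and Younes \cite[Theorem 6]{TY}. Charon, Charlier, and Trouv\'e \cite{CCT} proved existence and completeness for signals on deformable manifolds. These works cover settings that ours does not, and their method is Lagrangian. One constructs the flow of $v$, estimates its derivatives, and shows that weak convergence of velocities implies convergence of flows. To apply that method to \eqref{eq:path}, one must also prove that every weak solution is represented by the flow.

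The proof in \cite{HSY} imports this representation from the theory of transport equations and derives its estimates from Jacobian bounds. It obtains minimizers through the Aubin--Lions lemma and a product estimate in fractional Sobolev spaces. It identifies the topology by transporting a smooth approximation $g$ along minimizers and running a second compactness argument. We keep two ideas from that proof: pairing strong convergence of $f$ in a negative norm with weak convergence of $v$, and comparing with a smooth $g$. We need no flow, representation formula, or fractional spaces. Because we hold $g$ still, the identification of the topology needs neither minimizers nor subsequences.

Proving energy estimates by smoothing the equation is the method of Friedrichs \cite{F} and of DiPerna and Lions \cite{DL}. In general it requires a commutator lemma, whose place is taken here by the exact formula \eqref{eq:key}. The one-sided exponential filter is familiar from nonlocal traffic models. Bressan and Shen \cite{BS} exploited the differential relation between a density and its filtered version. Coclite, Coron, De Nitti, Keimer, and Pflug \cite[Lemma 3.1]{CCDKP} derived, using characteristics, a transport equation for the filtered density. Identity \eqref{eq:key} is a linear analogue of their equation. Our contribution is the short route from this identity to the theorems of \cite{HSY}.

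\subsection{Outline}
Section \ref{sec:main} opens with the definition of admissible paths. In Section \ref{sec:exist} we prove the energy estimate and the existence of minimizers. Section \ref{sec:top} treats the topology and completeness, and ends the proof of the main results. Section \ref{sec:geo} is a supplement, in which the same lemmas give the stability of geodesics. We do not revisit the regularity results or the numerical scheme of \cite{HSY}.

\section{The HV distance and its properties}\label{sec:main}

Let $Q=(0,1)^2$. Functions of $x\in(0,1)$ are extended by zero to $\R$. We write $\|\cdot\|$ and $\|\cdot\|_{-1}$ for the norms of $L^2(\R)$ and $H^{-1}(\R)$. Equip $V=H^2(0,1)\cap H^1_0(0,1)$ with the norm $\|w\|_V^2=\int_0^1\kappa w^2+\lambda w_x^2+\veps w_{xx}^2\dd x$, and set $\mathcal V=L^2(0,1;V)$. For $w\in V$, the derivative $w_x$ has a zero by Rolle's theorem, so
\begin{equation}\label{eq:rolle}
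\|w\|_\infty\le\|w_x\|_\infty\le\|w_{xx}\|_{L^2(0,1)}\le\veps^{-1/2}\|w\|_V .
\end{equation}
Thus $\|\cdot\|_V$ is equivalent to the $H^2$ norm, even if $\lambda=0$, and the extension of $w$ is Lipschitz on $\R$.

As in \cite{HSY}, for $f_0,f_1\in L^2(0,1)$ the set $\mathcal A(f_0,f_1)$ of admissible paths consists of the triples
\[
f\in L^2(Q)\cap C([0,1];H^{-1}(0,1)),\qquad v\in\mathcal V,\qquad z\in L^2(Q)
\]
such that $f(0)=f_0$, $f(1)=f_1$, and, for every $\phi\in C^\infty([0,1]^2)$,
\begin{equation}\label{eq:weak}
\int_0^1 f_1\,\phi(\cdot,1)-f_0\,\phi(\cdot,0)\dd x=\iint_Q f\,\big(\phi_t+(v\phi)_x\big)+z\phi\dd x\dd t .
\end{equation}

The test functions need not vanish at $x=0,1$, so the equation holds on the whole line. To be precise, let $F=z+v_xf-(vf)_x$, with the derivative taken on $\R$. By \eqref{eq:rolle},
\begin{equation}\label{eq:F}
\|F\|_{-1}\le\|z\|+2\|v_x\|_\infty\|f\|,
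\end{equation}
which is integrable in time. Taking $\phi=\psi(x)\eta(t)$ in \eqref{eq:weak}, with $\psi\in C_c^\infty(\R)$ and $\eta\in C^\infty([0,1])$, shows that $f\in W^{1,1}(0,1;H^{-1}(\R))$ and that its continuous representative satisfies
\begin{equation}\label{eq:int}
f(t)=f_0+\int_0^tF(s)\dd s\quad(0\le t\le1),\qquad f(1)=f_1 .
\end{equation}
We always use this representative. Conversely, \eqref{eq:int} implies \eqref{eq:weak} by integration by parts in $t$.

We also use Rellich's theorem in its dual form: the ball $B_M=\{g\in L^2(0,1):\|g\|\le M\}$ is compact in $H^{-1}(\R)$. Indeed, $B_M$ is weakly compact, and extension by zero is the adjoint of the compact restriction map $H^1(\R)\to L^2(0,1)$.

\subsection{Existence of action minimizers}\label{sec:exist}

\begin{theorem}\label{th:exist}
For all $f_0,f_1\in L^2(0,1)$, the action attains its minimum on $\mathcal A(f_0,f_1)$.
\end{theorem}

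The proof takes three short lemmas. For $h>0$ let $K_h=(1+h\partial_x)^{-1}$ be the Fourier multiplier with symbol $(1+ih\xi)^{-1}$, that is, convolution with $h^{-1}e^{-x/h}\mathbf 1_{x>0}$. The symbol shows that $K_h$ is bounded from $H^{-1}(\R)$ to $L^2(\R)$ and from $L^2(\R)$ to $H^1(\R)$. It also shows that, for $g\in L^2(\R)$,
\begin{equation}\label{eq:K}
\|K_hg\|\le\|g\|\qquad\text{and}\qquad\lim_{h\to0}\|K_hg-g\|=0 .
\end{equation}

\begin{lemma}\label{lem:filter}
Let $(f,v,z)$ be admissible and let $u=K_hf$. Then $u\in W^{1,1}(0,1;L^2(\R))\cap L^2(0,1;H^1(\R))$, and $r_h:=u_t+vu_x$ satisfies $\int_0^1\|r_h-z\|\dd t\to0$ as $h\to0$.
\end{lemma}

\begin{proof}
The regularity follows from \eqref{eq:int} and the mapping properties of $K_h$. Since $hu_x=f-u$ and $v$ is Lipschitz in $x$, for a.e.\ $t$ we have, in $H^{-1}(\R)$,
\[
(1+h\partial_x)r_h=f_t+vu_x+\big(v(f-u)\big)_x=f_t+(vf)_x-v_xu=z+v_x(f-u).
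\]
Applying $K_h$ gives
\[
\|r_h-z\|\le\|K_hz-z\|+\|v_x\|_\infty\|f-K_hf\| .
\]
By \eqref{eq:K}, the right side tends to zero for a.e.\ $t$ and is dominated by the integrable function $2\|z\|+2\|v_x\|_\infty\|f\|$.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $(f,v,z)\in\mathcal A(f_0,f_1)$. For every $t\in[0,1]$ we have $f(t)\in L^2(0,1)$ and
\begin{equation}\label{eq:energy}
\|f(t)\|\le\exp\Big(\frac12\int_0^1\|v_x\|_\infty\dd s\Big)\Big(\|f_0\|+\int_0^1\|z\|\dd s\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ and $r_h$ be as in Lemma \ref{lem:filter}. The function $y(t)=\|u(t)\|$ is absolutely continuous, and for a.e.\ $t$
\[
yy'=\int_\R u\,(r_h-vu_x)\dd x=\int_\R ur_h+\tfrac12v_xu^2\dd x\le\|r_h\|\,y+\tfrac12\|v_x\|_\infty\,y^2 .
\]
Since $y'=0$ a.e.\ on $\{y=0\}$, we get $y'\le\|r_h\|+\frac12\|v_x\|_\infty y$ a.e. Also $y(0)\le\|f_0\|$. Gronwall's inequality now gives \eqref{eq:energy} with $K_hf(t)$ and $r_h$ in place of $f(t)$ and $z$.

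Let $M$ denote the right side of \eqref{eq:energy}. Letting $h\to0$, we obtain $f(t)\in B_M$ whenever $f(t)\in L^2(0,1)$, hence for a.e.\ $t$. This extends to every $t$, because $f$ is continuous and $B_M$ is closed in $H^{-1}(\R)$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $(f^n,v^n,z^n)\in\mathcal A(f_0^n,f_1^n)$ have bounded action, and let $f^n_i\wto f_i$ in $L^2(0,1)$ for $i=0,1$. Then there is $(f,v,z)\in\mathcal A(f_0,f_1)$ with
\[
A(f,v,z)\le\liminf_{n\to\infty}A(f^n,v^n,z^n)
\]
such that, along a subsequence, $(v^n,z^n)\wto(v,z)$ in $\mathcal V\times L^2(Q)$ and $\sup_t\|f^n(t)-f(t)\|_{-1}\to0$.
\end{lemma}

\begin{proof}
The action is half the squared norm of $(v,z)$ in the Hilbert space $\mathcal V\times L^2(Q)$. Choose a subsequence which realizes the lower limit and along which $(v^n,z^n)\wto(v,z)$. The inequality is then the weak lower semicontinuity of the norm.

By Lemma \ref{lem:energy}, all $f^n(t)$ lie in one ball $B_M$. By \eqref{eq:F}, \eqref{eq:int}, and the Cauchy--Schwarz inequality, $\|f^n(t)-f^n(s)\|_{-1}\le C|t-s|^{1/2}$ with $C$ independent of $n$. By the Arzel\`a--Ascoli theorem, a further subsequence converges in $C([0,1];H^{-1}(\R))$ to a curve $f$ in $B_M$, which joins $f_0$ to $f_1$. This curve is bounded and weakly continuous in $L^2(0,1)$, so $f\in L^2(Q)$.

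It remains to check \eqref{eq:weak}. The functions $\psi^n=\phi_t+(v^n\phi)_x$ are bounded in $L^2(0,1;H^1(0,1))$. Using a bounded extension operator from $H^1(0,1)$ to $H^1(\R)$, we obtain
\[
\Big|\iint_Q(f^n-f)\,\psi^n\dd x\dd t\Big|\le C_\phi\sup_t\|f^n(t)-f(t)\|_{-1}\to0 .
\]
So on the right side of \eqref{eq:weak} for the $n$th path we may replace $f^n$ by $f$, with an error tending to zero. Both sides are then continuous affine functions of $(f_0^n,f_1^n,v^n,z^n)$, and they pass to the weak limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exist}]
The linear path $\big((1-t)f_0+tf_1,\,0,\,f_1-f_0\big)$ is admissible, so $\mathcal A(f_0,f_1)$ is not empty. Apply Lemma \ref{lem:compact} to a minimizing sequence.
\end{proof}

\subsection{Topology and completeness of the space of signals}\label{sec:top}

We first record that
\begin{equation}\label{eq:dA}
d_{HV}(f_0,f_1)^2=\min_{\mathcal A(f_0,f_1)}A\le\tfrac12\|f_0-f_1\|^2 .
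\end{equation}
The inequality comes from the linear path. The equality is the usual reparameterization argument (cf.\ \cite{DNS}), which we recall. Every path has $L^2\le A$. Conversely, given a path of length $L$ and $\delta>0$, let $\tau$ be the inverse of $t\mapsto(L+\delta)^{-1}\int_0^t(\ell+\delta)\dd s$. Then $\tau$ is Lipschitz, with $\tau'=(L+\delta)/(\ell\circ\tau+\delta)$ a.e. The triple $(f\circ\tau,\ \tau'\,v\circ\tau,\ \tau'\,z\circ\tau)$ satisfies \eqref{eq:int} by a change of variables. Its speed is at most $L+\delta$, and $f\circ\tau$ is bounded in $L^2$ by Lemma \ref{lem:energy}. It is therefore admissible, with action at most $(L+\delta)^2$.

\begin{theorem}\label{th:metric}
The function $d_{HV}$ is a complete metric on $L^2(0,1)$, and $d_{HV}(f_n,f)\to0$ if and only if $\|f_n-f\|\to0$. Moreover, let $c=\sqrt2\max\{1,\veps^{-1/2}\}$. For all $f_0,f_1\in L^2(0,1)$ and $g\in H^1(0,1)$, with $d=d_{HV}(f_0,f_1)$,
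\begin{equation}\label{eq:main}
\|f_1-g\|\le e^{cd/2}\Big(\|f_0-g\|+c\,d\,\big(1+\|g'\|_{L^2(0,1)}\big)\Big).
\end{equation}
\end{theorem}

\begin{proof}
\emph{The estimate.} Let $(f,v,z)\in\mathcal A(f_0,f_1)$ have length $L$. Since $v$ vanishes at $x=0,1$, we have $\int_0^1g\,(v\phi)_x\dd x=-\int_0^1vg'\phi\dd x$. Hence
\[
(f-g,\ v,\ z-vg')\in\mathcal A(f_0-g,\ f_1-g).
\]
By \eqref{eq:rolle}, each of $\|z\|$, $\|v\|_\infty$, and $\|v_x\|_\infty$ is at most $c\,\ell$. Lemma \ref{lem:energy} for the new path thus gives \eqref{eq:main} with $L$ in place of $d$. Now take the infimum over paths.

\emph{Metric and topology.} By \eqref{eq:int}, paths can be reversed, which preserves length, and concatenated at double speed, which adds lengths. So $d_{HV}$ is symmetric and satisfies the triangle inequality. By \eqref{eq:dA} it is finite, it vanishes on the diagonal, and $L^2$ convergence implies $d_{HV}$ convergence. Conversely, if $d_{HV}(f,f_n)\to0$, then \eqref{eq:main} gives, for every $g\in H^1(0,1)$,
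\[
\limsup_{n\to\infty}\|f_n-f\|\le\limsup_{n\to\infty}\|f_n-g\|+\|g-f\|\le2\|f-g\| .
\]
Since $H^1(0,1)$ is dense in $L^2(0,1)$, we conclude that $f_n\to f$ in $L^2$. Applied to a constant sequence, this also shows that $d_{HV}$ separates points.

\emph{Completeness.} Let $(f_n)$ be Cauchy for $d_{HV}$. By \eqref{eq:main} with $g=0$ it is bounded in $L^2$, so some subsequence $f_{n_k}$ has a weak limit $f$. Apply Lemma \ref{lem:compact} to minimizing paths from $f_m$ to $f_{n_k}$, with $m$ fixed. By \eqref{eq:dA},
\[
d_{HV}(f_m,f)\le\liminf_{k\to\infty}d_{HV}(f_m,f_{n_k}),
\]
and the right side tends to zero as $m\to\infty$.
\end{proof}

\begin{remark}
Action minimizers are constant-speed geodesics. Indeed, with $d=d_{HV}(f_0,f_1)$, a minimizer has $d^2\le L^2\le A=d^2$, so $\ell=d$ a.e. Restricting the path to $[s,t]$ gives $d_{HV}(f(s),f(t))\le(t-s)d$, and the triangle inequality forces equality.
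\end{remark}

\section{Stability of minimizing geodesics}\label{sec:geo}

The next statement contains \cite[Proposition 3.3]{HSY}, since uniform convergence in $L^2$ implies uniform convergence in $d_{HV}$ by \eqref{eq:dA}. It also upgrades the convergence of $(v^n,z^n)$ from weak to strong.

\begin{proposition}
Let $f_i^n\to f_i$ in $L^2(0,1)$ for $i=0,1$, and let $(f^n,v^n,z^n)$ minimize the action on $\mathcal A(f_0^n,f_1^n)$. Then there is a minimizer $(f,v,z)\in\mathcal A(f_0,f_1)$ such that, along a subsequence,
\[
(v^n,z^n)\to(v,z)\ \text{ in }\mathcal V\times L^2(Q)\qquad\text{and}\qquad\sup_{0\le t\le1}\|f^n(t)-f(t)\|\to0 .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:dA} and the triangle inequality, $A(f^n,v^n,z^n)\to d_{HV}(f_0,f_1)^2$. The limit $(f,v,z)$ given by Lemma \ref{lem:compact} is therefore a minimizer. Along the subsequence, $(v^n,z^n)$ converges weakly to $(v,z)$ and the norms converge to the norm of $(v,z)$, so the convergence is strong.

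Apply Lemma \ref{lem:filter} to the limit path, and restrict $u$ and $r_h$ to $Q$. By Lemma \ref{lem:energy}, $u_x=(f-u)/h$ lies in $L^\infty(0,1;L^2)$ and $r_h=K_h(z+v_x(f-u))$ lies in $L^2(Q)$. Thus $u\in H^1(Q)$, and $u_t+v^nu_x=r_h+(v^n-v)u_x$ a.e. Integrating by parts and subtracting from \eqref{eq:weak}, we see that
\[
\big(f^n-u,\ v^n,\ z^n-r_h-(v^n-v)u_x\big)
\]
is admissible. Apply Lemma \ref{lem:energy} to this path and let $n\to\infty$ with $h$ fixed. With $C=\exp\big(\frac12\int_0^1\|v_x\|_\infty\dd t\big)$, we get
\[
\limsup_{n\to\infty}\,\sup_t\|f^n(t)-u(t)\|\le C\Big(\|f_0-K_hf_0\|+\int_0^1\|z-r_h\|\dd t\Big)=:\omega(h).
\]
The same lemma applied to $(f-u,v,z-r_h)$ gives $\sup_t\|f(t)-u(t)\|\le\omega(h)$. Hence
\[
\limsup_{n\to\infty}\,\sup_t\|f^n(t)-f(t)\|\le2\omega(h),
\]
and $\omega(h)\to0$ as $h\to0$ by \eqref{eq:K} and Lemma \ref{lem:filter}.
\end{proof}

\end{document}
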